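\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dom}{dom}

\title{One Jump Suffices for Rado Path Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $k\geq 2$, and let $c:[\N]^k\to r$ color the $k$-element sets of natural numbers with finitely many colors. A \emph{path of color $i$} is a finite or infinite list $a_0,a_1,\ldots$ of distinct numbers in which any $k$ consecutive terms form a set of color $i$. Thus a list with fewer than $k$ terms has every color. For $k=2$ these are the usual monochromatic paths. For larger $k$ they are known as \emph{tight} paths.

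\begin{definition}
A \emph{path decomposition} for $c$ is a partition of $\N$ into paths $P_0,\dots,P_{r-1}$, possibly empty, where $P_i$ has color $i$.
\end{definition}

The following theorem is due to Rado \cite{Rado} for $k=2$, and to Elekes, Soukup, Soukup and Szentmikl\'ossy \cite{ESSS} in general.

\begin{theorem}\label{classical}
Every coloring $c:[\N]^k\to r$ has a path decomposition.
\end{theorem}

Cholak, Igusa, Patey, Soskova and Turetsky \cite{CIPST} studied the effective content of the case $k=2$. They proved that the Turing jump $c'$ computes a path decomposition when $r=2$ or when $c$ is stable, and they built a computable $2$-coloring all of whose path decompositions compute the halting set. For three or more colors their upper bound is a PA degree over $c'$. They asked whether $c'$ suffices for three colors, whether some $3$-coloring forces a PA degree over $0'$, and whether further colors make a difference \cite[Questions 7.1--7.3]{CIPST}. We answer all three questions, and show that the size of the colored sets makes no difference either.

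\begin{theorem}\label{main}
For all $k\geq2$ and $r\geq1$, every coloring $c:[\N]^k\to r$ has a path decomposition computable from $c'$.
\end{theorem}

Section~\ref{sec:pairs} gives a short proof for $k=2$, which already settles the three questions. Section~\ref{sec:tight} gives a different proof that covers every $k$. In Section~\ref{sec:halting} we show that the bound is optimal for each $k$, even with two colors.

Both proofs are nonuniform, as they must be by \cite[Theorem 5.7]{CIPST}. In Section~\ref{sec:uniform} we measure the nonuniformity exactly for pairs. The oracles that uniformly produce path decompositions for computable colorings are those of PA degree over $0'$. The oracles that find $\Delta^0_2$ indices for such decompositions are those computing $0'''$. Section~\ref{sec:logic} contains a comparison with Ramsey's theorem and two questions.

Sections~\ref{sec:pairs}, \ref{sec:tight} and \ref{sec:halting} are independent of one another. We refer to \cite{Hirschfeldt} for background, and use freely that the $\Sigma^c_2$ sets are the sets c.e.\ in $c'$. As in \cite{CIPST}, a path is presented as a partial function whose domain is an initial segment of $\N$. We write $K$ for the halting set. A set or list lies \emph{above} a number $b$ if all its members exceed $b$, and above a finite set if it lies above each member of that set.

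\subsection{Earlier methods}

The two-color construction of \cite{CIPST} refines a switching argument of Gerencs\'er and Gy\'arf\'as \cite{GG} for finite complete graphs. With three colors a finite complete graph need not have a path decomposition, by a theorem of Pokrovskiy \cite{Pokrovskiy}, so this starting point is not available.

Our constructions never move a number once it is placed. The difficulty is then to avoid dead ends, which $c'$ cannot in general recognize. It is enough, however, for $c'$ to enumerate infinitely many safe ends for each path that is to be infinite. To cover a new number, we search for an extension that passes through it and stops at one of these ends. Nearly all the work goes into showing that such families of safe ends exist.

\section{Colorings of Pairs}\label{sec:pairs}

Fix $c:[\N]^2\to r$. The next notion is essentially that of an infinitely linked set in \cite{ESSS}. The maximal such sets are infinite analogues of the $k$-blocks of finite graph theory; see \cite{CDHH}.

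\begin{definition}
Numbers $x,y$ are \emph{$i$-linked} if, for every finite $F\subseteq\N\setminus\{x,y\}$, some path of color $i$ from $x$ to $y$ avoids $F$. A set is $i$-linked if any two of its members are. An \emph{$i$-cluster} is an infinite maximal $i$-linked set. A \emph{linking} is a function $f:\N\to r$ such that $f^{-1}(i)$ is $i$-linked for each $i$.
\end{definition}

Linkings exist \cite[Lemma 2.2]{ESSS}: take a nonprincipal ultrafilter $\cU$ and let $f(x)=i$ when $\{y:c(\{x,y\})=i\}\in\cU$. Being $i$-linked is a $\Pi^c_2$ relation, so the linkings form a $\Pi^0_1(c')$ subclass of the compact space $r^{\N}$.

\begin{lemma}\label{clusters}
Every infinite $i$-linked set is contained in a unique $i$-cluster. Distinct $i$-clusters have finite intersection.
\end{lemma}

\begin{proof}
Let $A$ be infinite and $i$-linked, and let $C\supseteq A$ consist of the numbers $i$-linked to infinitely many members of $A$. Given $x,y\in C$ and a finite $F$ omitting them, choose $a,b\in A\setminus F$ that are $i$-linked to $x,y$ respectively. Outside $F$ there are paths of color $i$ from $x$ to $a$, from $a$ to $b$, and from $b$ to $y$. So $C$ is $i$-linked. Every $i$-linked set having infinite intersection with $A$ is contained in $C$. Both assertions follow.
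\end{proof}

\begin{lemma}\label{safe}
There is a linking $f$ such that each infinite fiber $f^{-1}(i)$ has an infinite $\Sigma^c_2$ subset $D_i$.
\end{lemma}

\begin{proof}
Choose a linking $f$ with as few infinite fibers as possible. Let $I$ be the set of their colors, and fix $m_0$ with $f(x)\in I$ for all $x\geq m_0$. For $m\geq m_0$, let $\cP_m$ be the class of linkings that agree with $f$ below $m$ and take values in $I$ from $m$ on. If $g\in\cP_{m_0}$ and $i\in I$, then $g^{-1}(i)$ is infinite by the choice of $f$. Let $C_i(g)$ be the $i$-cluster containing it.

\begin{claim}\label{private}
If $g\in\cP_{m_0}$ and $J\subsetneq I$, then $\bigcup_{j\in J}C_j(g)$ is coinfinite.
\end{claim}

\begin{proof}
Send each $x$ in this union to the least $j\in J$ with $x\in C_j(g)$, and send every other $x$ to $g(x)$, which is not in $J$. This defines a linking. If the union were cofinite, this linking would have fewer than $|I|$ infinite fibers.
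\end{proof}

\begin{claim}\label{finitely}
There are only finitely many tuples $(C_i(g))_{i\in I}$ with $g\in\cP_{m_0}$.
\end{claim}

\begin{proof}
This is a $\Delta$-system argument. Suppose $g_0,g_1,\ldots$ give distinct tuples. Passing to a subsequence, assume that each map $n\mapsto C_i(g_n)$ is constant or injective. Let $J\subsetneq I$ be the set of $i$ for which it is constant. If $x\geq m_0$ lies outside $\bigcup_{j\in J}C_j(g_0)$, then $g_0(x),\dots,g_r(x)$ all belong to $I\setminus J$, and two of them are equal. Hence $x$ belongs to
\[
\bigcup_{i\in I\setminus J}\ \bigcup_{a<b\leq r}\bigl(C_i(g_a)\cap C_i(g_b)\bigr).
\]
This set is finite by Lemma~\ref{clusters}, contrary to Claim~\ref{private}.
\end{proof}

For each $i\in I$ and each of the finitely many clusters $C_i(g)\neq C_i(f)$, pick a member of $f^{-1}(i)\setminus C_i(g)$. Let $m\geq m_0$ exceed all the numbers picked. Then $C_i(g)=C_i(f)$ for all $g\in\cP_m$ and $i\in I$. Put
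\[
D_i=\{x: g(x)=i\text{ for all }g\in\cP_m\}\subseteq f^{-1}(i).
\]
Since $\cP_m$ is a $\Pi^0_1(c')$ subclass of $r^{\N}$, compactness shows that $D_i$ is c.e.\ in $c'$. It contains every $x\geq m$ outside $\bigcup_{j\in I\setminus\{i\}}C_j(f)$, so it is infinite by Claim~\ref{private}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $k=2$]
Take $f$, $I$ and $D_i$ as above. Call a tuple of disjoint finite paths $P_i$, one of each color $i$, \emph{good} if each nonempty $P_i$ ends in $f^{-1}(i)$. Given a good tuple and an unused number $x$, we can extend $P_{f(x)}$ so that it ends at $x$ and the tuple stays good. So we may fix a good tuple covering all the finite fibers of $f$.

From this tuple proceed in stages. Let $x$ be the least unused number. Using $c'$, search for an $i\in I$ and a finite extension of $P_i$ of color $i$ that avoids the other paths, contains $x$, and ends in $D_i$. One exists, since we can extend $P_{f(x)}$ first to $x$ and then to an unused member of $D_{f(x)}$. Whichever extension is found, the new tuple is good. The unions of the paths form a $c'$-computable path decomposition.
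\end{proof}

\section{Colorings of Larger Sets}\label{sec:tight}

Fix $k\geq2$ and $c:[\N]^k\to r$. Whether a path can be continued now depends on its last $k-1$ terms, so our safe ends will be short paths. We first find a $\Sigma^c_2$ family of finite sets, each containing suitable short paths. We then determine at which positions in these sets to look, and finally make one choice for each color.

\subsection{Connectors and bridges}

The following is a finite, two-ended form of the condition used in \cite{ESSS} to prove Theorem~\ref{classical}. We identify a number with the list having that number as its only term.

\begin{definition}
Let $Q$ be a nonempty finite list and $A$ a finite set above $Q$ with $|A|\geq k-1$. We say $A$ \emph{accepts $Q$ in color $i$} if $Q$ is a path of color $i$ and $c(s\cup t)=i$ whenever $1\leq j<k$, the set $s$ consists of the first $j$ or the last $j$ terms of $Q$, and $t\in[A]^{k-j}$.

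A \emph{connector} is a path with exactly $k+1$ terms. For $N\geq1$, an \emph{$N$-bridge} is a set of $kN$ numbers that accepts each number $z<N$ in some color.
\end{definition}

Acceptance passes to subsets of size at least $k-1$. In particular, if $N\leq N'$, any $kN$ elements of an $N'$-bridge form an $N$-bridge.

\begin{lemma}\label{join}
Suppose $A$ accepts each of the disjoint lists $Q_1,\dots,Q_n$ in color $i$. If $R_1,\dots,R_{n-1}$ are disjoint lists, each of $k-1$ distinct members of $A$, then $Q_1R_1Q_2\cdots R_{n-1}Q_n$ is a path of color $i$.
\end{lemma}

\begin{proof}
Any $k$ consecutive terms meet exactly one $Q_u$. Either they all lie in $Q_u$, or they consist of an initial or final segment of $Q_u$ together with members of $A$.
\end{proof}

We also use the following observation. If $PQ$ and $QP'$ are paths of color $i$, where $Q$ is a connector and $P,P'$ are disjoint, then $PQP'$ is a path of color $i$.

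\begin{definition}
An \emph{array} is an infinite $\Sigma^c_2$ family of pairwise disjoint finite sets, called \emph{blocks}, all of the same size. A \emph{subarray} is an infinite $\Sigma^c_2$ subfamily.

A set $A$ \emph{matches} $(X;B_1,\dots,B_N)$ if for each $x\in X$ there is a color in which $A$ accepts both $x$ and, for every $u\leq N$, some connector contained in $B_u$.
\end{definition}

\begin{proposition}\label{array}
There is an array $\cB$ such that for every $N\geq1$ there is an $m$ with the following property. If $|X|\leq N$ and $B_1,\dots,B_N\in\cB$, and all these sets lie above $m$, then above every $b$ there is an $N$-bridge matching $(X;B_1,\dots,B_N)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{array}}

Suppose no array has this property. We define arrays $\cB_n$, whose members we call \emph{$n$-nodes}, and numbers $N_n\geq1$ such that
\begin{enumerate}
\item[(i)] every $(n+1)$-node contains two disjoint $n$-nodes;
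\item[(ii)] every $(n+1)$-node $T$ contains a set $X$ and $n$-nodes $B_1,\dots,B_{N_n}$ such that no $N_n$-bridge above $T$ matches $(X;B_1,\dots,B_{N_n})$.
\end{enumerate}
Let $\cB_0$ consist of the singletons. Given $\cB_n$, let $N_n$ witness its failure. For every $m$ there are then a set $X$ of size at most $N_n$ and $n$-nodes $B_1,\dots,B_{N_n}$, all above $m$, and a number $b$ such that no $N_n$-bridge above $b$ matches them. This is a $\Sigma^c_2$ condition, so $c'$ can find such data. Let $T$ be the union of $X$, the $B_u$, and one further $n$-node lying above all of these and above $b$. In this way $c'$ enumerates infinitely many disjoint sets $T$ of bounded size. Choose a size that occurs infinitely often, and let $\cB_{n+1}$ consist of the enumerated sets of that size.

We show that (i) and (ii) are contradictory. Computability plays no part in this. The argument combines two standard ideas: passing to a minimal subsystem, as in topological dynamics, and building indiscernibles from finitely satisfiable types, as in model theory.

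Work in an $\aleph_1$-saturated elementary extension of
\[
\bigl(\N,+,\cdot,<,c,\{(n,T):T\in\cB_n\}\bigr).
\]
We continue to write $\N$ for the standard numbers. Call a set \emph{deep} if it is coded in the model as a finite set and contains an $n$-node for every standard $n$. By (i), an $n$-node with $n$ nonstandard is deep, and a deep set remains deep when one point is removed.

Let $\bar a$ be a tuple of standard length. A deep set $D$ is \emph{minimal over $\bar a$} if every formula with parameters $\bar a$ that is satisfied by a tuple from $D$ is satisfied by a tuple from each deep subset of $D$.

\begin{lemma}\label{minimal}
Every deep set has a subset that is minimal over $\bar a$.
\end{lemma}

\begin{proof}
List the formulas with parameters $\bar a$ as $\varphi_0,\varphi_1,\ldots$, and let $E_0$ be the given set. Let $E_{n+1}$ be a deep subset of $E_n$ in which no tuple satisfies $\varphi_n$, if there is one, and let $E_{n+1}=E_n$ otherwise. By saturation some deep $D$ is contained in every $E_n$. If a tuple from $D$ satisfies $\varphi_n$, then the second case applied at step $n$, so every deep subset of $D$ contains such a tuple.
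\end{proof}

Write $y\equiv_Z y'$ if $y,y'\notin Z$ and $c(s\cup\{y\})=c(s\cup\{y'\})$ for all $s\in[Z]^{k-1}$.

\begin{lemma}\label{copy}
Let $D$ be minimal over $\bar a$ and consist of nonstandard numbers smaller than all entries of $\bar a$. Suppose $D'\subseteq D$ is deep and $a\in D$ lies above $D'$. Then there are a deep $S\subseteq D'$ and an $a'\in D'$ above $S$ such that $a'\equiv_{\N\cup S\cup\bar a}a$.
\end{lemma}

\begin{proof}
Fix a standard $n$. Consider configurations consisting of an $n$-node $S\subseteq D$ and elements $y_1,\dots,y_t\in D$ above $S$ that are pairwise inequivalent over $Z=[0,n)\cup S\cup\bar a$. All $n$-nodes have the same standard size, so $t$ has a standard bound. Take $t$ as large as possible. Such configurations are described by a formula with parameters $\bar a$, so by minimality there is one inside $D'$. For this configuration $a$ lies above $S$, and the maximality of $t$ gives $a\equiv_Z y_u$ for some $u$.

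Thus for every standard $n$ there are an $n$-node $S\subseteq D'$ and an $a'\in D'$ above $S$ with $a'\equiv_{[0,n)\cup S\cup\bar a}a$. By overspill the same holds for some nonstandard $n$.
\end{proof}

Take a deep set $D_0$ of nonstandard numbers that is minimal over the empty tuple. Let $a_1=\max D_0$, and let $D_1\subseteq D_0\setminus\{a_1\}$ be minimal over $a_1$. For $j=1,2,\ldots$, apply Lemma~\ref{copy} with
\[
\bar a=(a_1,\dots,a_{j-1}),\qquad D=D_{j-1},\qquad D'=D_j,\qquad a=a_j.
\]
Put $a_{j+1}=a'$, and choose $D_{j+1}\subseteq S$ minimal over $(a_1,\dots,a_{j+1})$. The sets $D_j$ decrease, $a_{j+1}\in D_j$ lies above $D_{j+1}$, and
\[
a_j\equiv_{\N\cup D_{j+1}\cup\{a_1,\dots,a_{j-1}\}}a_{j+1}.
\]

\begin{claim}\label{homogeneous}
Let $M$ be standard and $s\subseteq\N\cup D_M$, with $1\leq|s|<k$. Then $c(s\cup t)$ is the same for all subsets $t$ of $\{a_1,\dots,a_M\}$ of size $k-|s|$.
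\end{claim}

\begin{proof}
Suppose $j<M$, $a_j\in t$ and $a_{j+1}\notin t$. The other members of $s\cup t$ lie in $\N\cup D_{j+1}\cup\{a_1,\dots,a_{j-1}\}$, so replacing $a_j$ by $a_{j+1}$ preserves the color. Any two choices of $t$ are connected by such replacements and their inverses.
\end{proof}

Let $A_0=\{a_1,\dots,a_{k-1}\}$, and let $I$ be the set of colors $c(\{x\}\cup A_0)$ for $x\in D_{2k-2}$. Suppose $x$ witnesses $i\in I$. Since $D_{k-1}$ is minimal over $A_0$, its deep subset $D_{2k-2}\setminus\{x\}$ contains a second witness $x'$. By Claim~\ref{homogeneous} with $M=2k-2$, the list
\[
x,\ a_k,\ \dots,\ a_{2k-2},\ x'
\]
is a connector accepted by $A_0$ in color $i$. Indeed, each $k$-set to be checked consists of one of $x,x'$ and $k-1$ of $a_1,\dots,a_{2k-2}$.

This connector lies in $D_{k-1}$. By minimality, every deep subset of $D_{k-1}$ contains, for each $i\in I$, a connector accepted by $A_0$ in color $i$. Hence there is a \emph{standard} $n$ such that every $n$-node inside $D_{k-1}$ contains such connectors for all $i\in I$. Otherwise overspill would give a counterexample with $n$ nonstandard, and that node would be deep.

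Let $M=\max(2k-2,kN_n)$. Take an $(n+1)$-node $T\subseteq D_M$, and let $X,B_1,\dots,B_{N_n}\subseteq T$ be given by (ii), which holds in the model by elementarity. The set $A=\{a_1,\dots,a_{kN_n}\}$ contains $A_0$ and lies above $T$. By Claim~\ref{homogeneous} it accepts every standard number in some color, so it is an $N_n$-bridge. By the same claim it accepts each $x\in X$ in a color from $I$, and it accepts in color $i$ every connector in $T$ that $A_0$ accepts in color $i$. By the choice of $n$, then, $A$ matches $(X;B_1,\dots,B_{N_n})$. This contradicts (ii) and proves Proposition~\ref{array}. \qed

\subsection{Live kinds}

Fix an array $\cB$ as in Proposition~\ref{array}. A \emph{kind} $\kappa$ consists of a color and a list of $k+1$ distinct positions in a block, where blocks are enumerated in increasing order. There are finitely many kinds. Let $Q_\kappa(B)$ be the list of the members of $B$ at the positions of $\kappa$.

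\begin{definition}
Let $\kappa$ be a kind of color $i$, and let $B,C\in\cB$.
\begin{enumerate}
\item $Q_\kappa(B)$ \emph{leads to} $Q_\kappa(C)$ if above every $b$ there is a finite list $R$ such that $Q_\kappa(B)\,R\,Q_\kappa(C)$ is a path of color $i$.
\item $\kappa$ is \emph{live on} a subarray $\cC$ if, for each $B\in\cC$, the list $Q_\kappa(B)$ leads to $Q_\kappa(C)$ for all but finitely many $C\in\cC$.
\item $C$ \emph{excludes} $(B,\kappa)$ if there is a $b$ such that no $(k-1)$-set above $b$ accepts in color $i$ both $Q_\kappa(B)$ and a connector contained in $C$.
\end{enumerate}
\end{definition}

Relation (1) is $\Pi^c_2$ and relation (3) is $\Sigma^c_2$. Liveness passes to subarrays. Fix a subarray $\cC$ of $\cB$ on which as many kinds as possible are live, and call these kinds simply \emph{live}.

\begin{lemma}\label{exclude}
For every $b$ there are infinitely many $B\in\cC$ such that, for every kind $\kappa$ that is not live, some block of $\cB$ above $b$ excludes $(B,\kappa)$.
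\end{lemma}

\begin{proof}
Let $\kappa$ be a kind of color $i$ that is not live. We show that every subarray $\cD$ of $\cC$ has infinitely many members $B$ for which $(B,\kappa)$ is excluded by a block above $b$. These members again form a subarray, so the lemma follows by treating the kinds one after another.

Suppose there are only finitely many such $B$, and remove them from $\cD$. For each $B\in\cD$ and each $B'\in\cB$ above $b$, the pigeonhole principle gives a kind $\lambda$ of color $i$ such that, above every number, some $(k-1)$-set accepts both $Q_\kappa(B)$ and $Q_\lambda(B')$ in color $i$. Fix a nonprincipal ultrafilter $\cU$ on $\cB$, and let $g(B)$ be a kind $\lambda$ that works for $\cU$-almost all $B'$.

If $B\neq C$ and $g(B)=g(C)=\lambda$, then $Q_\kappa(B)$ leads to $Q_\kappa(C)$. Indeed, there are arbitrarily high blocks $B'$ for which $\lambda$ works with both $B$ and $C$. Two applications of Lemma~\ref{join} give a path
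\[
Q_\kappa(B)\,R_1\,Q_\lambda(B')\,R_2\,Q_\kappa(C)
\]
of color $i$, with $R_1$ and $R_2$ disjoint and as high as we wish.

Choose a subarray $\cE$ of $\cD$ on which $g$ takes as few values as possible. For $B\in\cE$, consider the blocks $C\in\cE\setminus\{B\}$ such that $Q_\kappa(B)$ does not lead to $Q_\kappa(C)$. They form a $\Sigma^c_2$ family on which $g$ omits the value $g(B)$, so there are finitely many of them. Thus $\kappa$ is live on $\cE$, contrary to the choice of $\cC$.
\end{proof}

\subsection{One kind for each color}

Several live kinds may have the same color, but we are allowed only one path of that color.

\begin{definition}
A \emph{selection} is a partial function $\sigma$ on the colors such that $\sigma(i)$, when defined, is a live kind of color $i$. For $N\geq1$ and a finite set $X$, we say $\sigma$ \emph{serves} $(N,X)$ if above every $b$ there are $r+1$ distinct blocks of $\cC$ and an $N$-bridge $A$ such that
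\begin{enumerate}
\item $A$ accepts $Q_{\sigma(i)}(B)$ in color $i$, for each of these blocks $B$ and each $i\in\dom\sigma$;
\item $A$ accepts each $x\in X$ in some color from $\dom\sigma$.
\end{enumerate}
\end{definition}

Serving is preserved when $N$ or $X$ is made smaller. Let $p$ be the number of kinds and $q$ the number of selections.

\begin{lemma}\label{serve}
For every $N\geq1$ there is an $m$ such that, whenever $X$ lies above $m$ and $|X|\leq N$, some selection serves $(N,X)$.
\end{lemma}

\begin{proof}
Let $m$ be given by Proposition~\ref{array} for $N'=N+(rq+1)(p+1)$. Fix $X$ and $b\geq m$. Choose $rq+1$ blocks $B\in\cC$ above $b$ as in Lemma~\ref{exclude}. For each of them and each kind $\kappa$ that is not live, choose a block above $b$ excluding $(B,\kappa)$. We have at most $N'$ blocks in all. So some $N'$-bridge $A$ matches $X$ with all these blocks, and we may take $A$ above $b$ and above the bounds witnessing the exclusions.

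Let $I$ be the set of colors in which $A$ accepts members of $X$. Let $B$ be one of the first $rq+1$ blocks, and let $i\in I$. Then $A$ accepts $Q_\kappa(B)$ in color $i$ for some kind $\kappa$ of color $i$. This kind is live. Otherwise we chose a block excluding $(B,\kappa)$, and $A$ accepts a connector in that block in color $i$ too, which is impossible.

Each of the $rq+1$ blocks thus provides a selection with domain $I$, and $r+1$ of them provide the same one. This selection satisfies the condition for serving $(N,X)$ at $b$. Some selection does so for arbitrarily large $b$, and hence for all $b$.
\end{proof}

\begin{lemma}\label{selection}
There is a selection that serves $(N,\emptyset)$ for all $N\geq1$ and serves $(2,\{x\})$ for all but finitely many $x$.
\end{lemma}

\begin{proof}
Suppose not. Choose $N\geq\max(2,q)$ so large that no selection failing the first requirement serves $(N,\emptyset)$. Take $m$ from Lemma~\ref{serve}. For each remaining selection $\sigma$, choose $x_\sigma>m$ such that $\sigma$ does not serve $(2,\{x_\sigma\})$. Let $X$ be the set of these $x_\sigma$. Then $|X|\leq N$ and no selection serves $(N,X)$, a contradiction.
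\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\sigma$ from Lemma~\ref{selection}. Put $I=\dom\sigma$ and write $Q_i(B)$ for $Q_{\sigma(i)}(B)$. Fix $N\geq1$ such that $\sigma$ serves $(2,\{x\})$ for every $x\geq N$. Call a tuple of disjoint finite paths $P_i$, one of each color $i$, \emph{good} if it covers $[0,N)$ and, for each $i\in I$, the path $P_i$ ends with $Q_i(B)$ for some $B\in\cC$. The set of good tuples is c.e.\ in $c'$.

There is a good tuple. Since $\sigma$ serves $(N,\emptyset)$, we have distinct blocks $B_0,\dots,B_r\in\cC$ above $N$ and an $N$-bridge $A$ accepting $Q_i(B_i)$ in color $i$ for each $i\in I$. For each color $i$, list the numbers $z<N$ that $A$ accepts in color $i$, followed by $Q_i(B_i)$ if $i\in I$. Insert $k-1$ new members of $A$ between consecutive items. There are at most $N$ gaps altogether, so $A$ is large enough. By Lemma~\ref{join} the resulting tuple is good.

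Next, every good tuple extends to a good tuple covering any given unused number $x$. Choose $b$ larger than $x$ and all numbers used so far. By liveness we may also arrange that, for each $i\in I$, the final connector of $P_i$ leads to $Q_i(C)$ for every $C\in\cC$ above $b$. Since $x\geq N$, there are an $i\in I$, distinct $C,C'\in\cC$ above $b$, and a $2$-bridge above $b$ accepting $Q_i(C)$, $x$ and $Q_i(C')$ in color $i$. Lemma~\ref{join} gives a path $Q_i(C)\,R_1\,x\,R_2\,Q_i(C')$ of color $i$. Connect $P_i$ to $Q_i(C)$ by a list $R$ above all of this, and replace $P_i$ by
\[
P_i\,R\,Q_i(C)\,R_1\,x\,R_2\,Q_i(C').
\]
The new tuple is good.

Now start from a good tuple and, using $c'$, repeatedly search for a good extension covering the least unused number. Every search ends, and the unions of the paths form a $c'$-computable path decomposition.
\end{proof}

\section{Coding the Halting Set}\label{sec:halting}

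The case $k=2$ of the next theorem is \cite[Theorem 3.1]{CIPST}. For larger $k$ we use a coloring in the style of the Erd\H{o}s--Hajnal stepping-up construction.

\begin{theorem}\label{halting}
For each $k\geq2$ there is a computable $c:[\N]^k\to2$ all of whose path decompositions compute $K$.
\end{theorem}

\begin{proof}
Let $k\geq3$, and let $e_0,e_1,\ldots$ be a computable enumeration of $K$ without repetitions. For $W=\{x_1<\dots<x_k\}$, let $t(W)$ be the $t\in[x_1,x_k)$ for which $e_t$ is least. Put $c(W)=0$ if $t(W)<x_2$, and $c(W)=1$ otherwise.

Fix a path decomposition and an infinite path $P$ in it. Call $k$ consecutive terms of $P$ a \emph{window}. Suppose we know $K\cap[0,n)$. Compute a $u$ such that $e_t\geq n$ for all $t\geq u$. Locate all numbers below $u$ on the paths, and take a window $W$ that comes after those lying on $P$. We claim that $n\in K$ if and only if $n=e_t$ for some $t<\max W$.

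Otherwise $n=e_t$ with $t\geq\max W$. As we slide the window along $P$, the number of its terms that are at most $t$ starts at $k$, changes by at most one at each step, and is eventually $0$. So there are later windows $W_1$ and $W_2$ with exactly one and exactly two such terms. Both lie in $[u,\infty)$ and have a term larger than $t$, so $t(W_1)=t(W_2)=t$. Then $c(W_1)=0$ and $c(W_2)=1$, although $P$ is monochromatic.
\end{proof}

\section{Uniformity}\label{sec:uniform}

In this section we color pairs. By \cite[Theorems 5.7 and 5.8]{CIPST}, one cannot pass effectively from an index of a computable $2$-coloring to a $\Delta^0_2$ index of a path decomposition, or even to a finite c.e.\ set containing such an index. We determine which oracles can produce the decompositions, and which can produce the indices.

\subsection{Producing the paths}

Recall that $Y$ has \emph{PA degree over $0'$} if it computes a function $d:\N\to2$ with $d(e)\neq\Phi^K_e(e)$ whenever the latter is defined. Equivalently, $Y$ computes a member of each nonempty $\Pi^0_1(0')$ subclass of $2^{\N}$, uniformly in an index for the class.

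\begin{theorem}\label{PA}
A set $Y$ has PA degree over $0'$ if and only if, for every computable sequence of $2$-colorings of pairs, $Y$ computes a sequence of path decompositions for them.
\end{theorem}

\begin{proof}
If $Y$ has PA degree over $0'$, it uniformly computes a linking $f$ for each coloring. It can then build a decomposition by repeatedly extending $P_{f(x)}$ to the least unused $x$. This works for any number of colors, and is the upper bound obtained by a different argument in \cite[Section 7]{CIPST}.

For the converse, take uniformly computable functions $h_e:\N\to2$ such that $h_e(0)\neq h_e(1)$, and $\lim_y h_e(y)=\Phi^K_e(e)$ whenever this value is $0$ or $1$. For $x<y$ let
\[
c_e(\{x,y\})=\begin{cases}h_e(y)&\text{if $h_e$ is constant on $[x,y]$,}\\ 1-h_e(y)&\text{otherwise.}\end{cases}
\]
Suppose $\Phi^K_e(e)=i<2$, and let $a\geq1$ be least such that $h_e$ is constant on $[a,\infty)$. Pairs inside $[a,\infty)$ have color $i$, and pairs with exactly one member below $a$ have color $1-i$. In any decomposition, every edge of $P_{1-i}$ meets $[0,a)$, so $P_{1-i}$ is finite. Thus $P_i$ is infinite. It cannot cross between $[0,a)$ and $[a,\infty)$, so it avoids $[0,a)$, and $0$ lies on $P_{1-i}$. We may therefore let $d(e)$ be the color of the path containing $0$ in the decomposition for $c_e$.
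\end{proof}

\subsection{Producing the indices}

Let $(P^e_0,P^e_1)$ be the $e$th pair of partial $K$-computable functions. The next lemma extends \cite[Theorem 5.8]{CIPST} from c.e.\ sets to $\Sigma^0_2$ sets. The device of trapping a path in an interval comes from that proof.

\begin{lemma}\label{trap}
From an index of a $\Sigma^0_2$ set $W$ one can compute an index of a total computable $2$-coloring $c$ such that, if $W$ is finite, then $(P^e_0,P^e_1)$ is not a path decomposition for $c$ for any $e\in W$.
\end{lemma}

\begin{proof}
A \emph{history} is a sequence of triples $(a_j,e_j,i_j)$, for $1\leq j\leq n$, with $0=a_0<a_1<\dots<a_n$ and $i_j<2$. Let $\Psi$ be an oracle procedure that, given a history and the oracle $K$, searches for
\begin{enumerate}
\item a pair $(e,i)\in W\times2$ different from all the $(e_j,i_j)$, and
\item finite initial segments of $P^e_0$ and $P^e_1$ that together cover $[0,a_n)$, where the segment of $P^e_i$ ends at some $v\geq a_n$.
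\end{enumerate}
If the search succeeds, $\Psi$ outputs $(e,i,v)$.

Let $K_a$ be the part of $K$ enumerated by stage $a$. For $Z=K$ or $Z=K_y$, define the \emph{$Z$-run} by starting with the empty history and repeating the following step. If $\Psi^Z$ halts on the current history in $t$ steps, with use at most $t$ and output $(e,i,v)$, append $(a,e,i)$, where $a>\max(t,v)$ is least such that $K_a$ and $Z$ agree below $t$.

The part of the $K_y$-run with $a_j\leq y$ is computable from $y$. For $x<y$, put $c(\{x,y\})=1-i_j$ if $a_{j-1}\leq x<a_j$ in this part, and put $c(\{x,y\})=0$ if there is no such $j$.

From now on let $(a_j,e_j,i_j)$ refer to the $K$-run. If $y\geq a_j$, then $K_y$ agrees with $K$ below each of the first $j$ values of $t$, so the two runs have the same first $j$ triples. Hence
\begin{equation}\label{barrier}
c(\{x,y\})=1-i_j\quad\text{whenever}\quad a_{j-1}\leq x<a_j\leq y.
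\end{equation}

Suppose $W$ is finite. Then the $K$-run is finite and its last search fails. Suppose also that $e\in W$ gives a path decomposition, with $P^e_i$ infinite. Then $(e,i)=(e_j,i_j)$ for some $j$, since otherwise the last search would succeed. The number $v$ found at step $j$ lies in $[a_{j-1},a_j)$. After $v$, the path $P^e_i$ cannot visit $[0,a_{j-1})$, which is covered by the segments found at that step. By \eqref{barrier} it therefore stays in $[a_{j-1},a_j)$, a contradiction.
\end{proof}

\begin{theorem}\label{indices}
A set $Y$ computes $0'''$ if and only if some partial $Y$-computable function takes every index of a computable $2$-coloring of pairs to a $\Delta^0_2$ index of a path decomposition for it.
\end{theorem}

\begin{proof}
That given partial $K$-computable functions form a path decomposition for a given computable coloring is a $\Pi^0_3$ statement. So $0'''$ can search for a correct index. By Theorem~\ref{main} this search succeeds, in fact for all $k$ and $r$.

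Conversely, suppose $Y$ computes such a function. Let $R(n,w)$ be a $\Pi^0_2$ relation. The sets
\[
W_n=\{e:\neg R(n,w)\text{ for all }w\leq e\}
\]
are uniformly $\Sigma^0_2$. Apply Lemma~\ref{trap} to $W_n$, and let $\beta(n)$ be the index that $Y$ returns for the resulting coloring. If $w$ is least with $R(n,w)$, then $W_n=[0,w)$, so $\beta(n)\geq w$. Therefore
\[
\exists w\,R(n,w)\iff\exists w\leq\beta(n)\,R(n,w).
\]
So if $Y$ computes $R$, it also computes $\{n:\exists w\,R(n,w)\}$. Applying this in turn to a computable relation, a $\Pi^0_1$ relation and a $\Pi^0_2$ relation shows that $Y$ computes $0'$, then $0''$, and then $0'''$.
\end{proof}

\section{Corollaries and Questions}\label{sec:logic}

Theorems~\ref{main} and \ref{halting} give the exact degree needed for path decompositions.

\begin{corollary}
Fix $k\geq2$. A set computes a path decomposition for every computable finite coloring of $[\N]^k$ if and only if it computes $0'$.
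\end{corollary}

In particular, Question 7.1 of \cite{CIPST} has a positive answer. No $\Delta^0_2$ set has PA degree over $0'$, so no computable coloring forces such a degree, and Question 7.2 has a negative answer. Neither answer depends on the number of colors, which settles Question 7.3. By Theorem~\ref{PA}, the answer to Question 7.2 becomes positive for sequences of colorings, already with two colors.

Ramsey's theorem behaves differently. Jockusch \cite{Jockusch} showed that for each $k\geq2$ some computable $2$-coloring of $[\N]^k$ has no infinite $\Sigma^0_k$ homogeneous set. The proof of Theorem~\ref{classical} in \cite{ESSS} applies Ramsey's theorem for $(k-1)$-sets infinitely often, yet the complexity of path decompositions does not grow with $k$. Indeed, whatever $k$ and $r$ are, every computable coloring has a path decomposition that computes no infinite homogeneous set for Jockusch's coloring of pairs.

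We leave two questions about larger $k$ open.

\begin{question}
For $k\geq3$, which oracles compute sequences of path decompositions for all computable sequences of $2$-colorings of $[\N]^k$?
\end{question}

\begin{question}
Does $\mathsf{ACA}_0$ prove Theorem~\ref{classical} as a single statement quantifying over $k$?
\end{question}

\end{document}
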